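\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\PP}{\hat{\mathcal{P}}}
\newcommand{\QQ}{\hat{\mathcal{Q}}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{The long-wavelength spectrum of thermal Bose fields with a sharp cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}

We show that Bogoliubov theory does not describe the long-wavelength equilibrium of the homogeneous projected Gross-Pitaevskii equation, even as the condensate fraction tends to one. The sharp projector changes the cost of a phase fluctuation from $k^2$ to $k^2+\kappa|k|$. The gap found in second order theory by Davis, Morgan and Burnett [Phys. Rev. A \textbf{66}, 053618 (2002)], who took it as a failure of that theory, is the first term in the expansion of this law.

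For any interaction strength we derive an exact sum rule containing the new term, and calculate $\kappa$ to first order in the temperature. In the limit where all modes are phonon-like we go beyond perturbation theory. We prove, in two and three dimensions, that the quasiparticles oscillate at frequencies proportional to $(k^2+\kappa|k|)^{1/2}$ and obey equipartition. The error bounds are uniform in $k$, and hold for boxes nearly as large as $\kappa^{-2}$ in units set by the cutoff.

For $|k|\ll\kappa$ the momentum distribution then varies as $1/|k|$ and the frequency as $|k|^{1/2}$. In two dimensions the depletion stops growing with the size of the box over this range. We also obtain a thermometer for single trajectories, and show why the usual Bogoliubov populations indicate a shift of the wrong sign.

\end{abstract}

\maketitle

\section{Introduction}

Classical field methods are among the few tools that can follow a Bose gas at finite temperature without expanding in the interaction \cite{review}. One keeps the highly occupied modes below a cutoff and evolves them with the projected Gross-Pitaevskii equation (PGPE). The cutoff is known to affect bulk quantities such as the energy, but the longest wavelengths are generally expected to behave as they would in an unprojected fluid.

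Davis, Morgan and Burnett \cite{dmb} showed numerically that the PGPE relaxes to equipartition among quasiparticles. Their distributions agreed with Bogoliubov theory, or with its second order extension \cite{morgan}, for weak and moderate interactions. The comparison failed in their most strongly interacting series, where nearly all the modes were phonon-like. There the second order spectrum had a gap as $k\to0$, and was shifted in the direction opposite to that inferred from the populations. They calculated the gap and traced it to the cutoff, but could not identify why perturbation theory should fail when its usual small parameter was below $0.1$.

The problem of measuring the temperature was later solved by a microcanonical estimator that needs no spectrum \cite{rugh,davis03}. Studies of the equilibrium modes have continued to use the Bogoliubov form, with a thermally depleted condensate where needed \cite{brewczyk,connaughton,krause}, and two-dimensional simulations are interpreted in terms of algebraic order \cite{foster}. It is known that the projector adds boundary terms to the Ehrenfest relations \cite{bradley}, and that a sharp cutoff produces terms linear in $|k|$ in renormalisation group equations \cite{morris}. Rigorous results on condensation, such as Refs.~\cite{fss,openai}, concern models without a projector. We know of no earlier determination of the spectrum in the regime left open by Ref.~\cite{dmb}.

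In this paper we show that the gap signals a real property of the PGPE, and we find the spectrum of which it is the first approximation. Our main result is a proof for the limit in which all modes are phonon-like. It remains valid when the correction to Bogoliubov theory is arbitrarily larger than the Bogoliubov term itself.

We define the model in Sec.~\ref{outline}, and in Sec.~\ref{sumrule} derive a sum rule for general interaction strength. Section~\ref{phonon} states the main result and reduces it to two estimates for a real field, which are proved in Sec.~\ref{proof}. Section~\ref{consequences} discusses the dispersion relation, the condensate fraction and the sign of the shift, and Sec.~\ref{conclusions} contains our conclusions.

\section{Outline of formalism}\label{outline}

\subsection{The projected GPE}

We set $\hbar=k_B=1$ and take the particle mass to be $1/2$. The gas occupies a periodic box of side $L$ and volume $V=L^d$, with $d=2$ or $3$. Fourier components are defined by $f(x)=V^{-1/2}\sum_k f_ke^{ik\cdot x}$, and we write $(f,h)=\int f^*h$ and $\|f\|^2=(f,f)$.

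The coherent region $C$ consists of the wave vectors with $|k|\le K$, where $KL\ge4\pi$, and $C'$ is $C$ without $k=0$. The operator $\PP$ projects onto $C$, and $\QQ=1-\PP$. The field $\psi=\PP\psi$ has components $c_k$ and mean density $n$, and evolves according to
\begin{equation}
i\dot\psi=\PP\LL\psi,\qquad \LL=-\nabla^2+U(|\psi|^2-n).
\label{pgpe}
\end{equation}
The constant $Un$ affects only the global phase. The conserved energy is
\begin{equation}
H=\|\nabla\psi\|^2+\frac U2\big\||\psi|^2-n\big\|^2 .
\end{equation}
By equilibrium we mean the weight $e^{-H/T}$ on the sphere $\|\psi\|^2=N=nV$, which is stationary under Eq.~(\ref{pgpe}). We put $N_k=\av{|c_k|^2}$ and $\rho=|\psi|^2$.

\subsection{Perturbative predictions}

Bogoliubov theory writes $\psi=e^{i\alpha}(\sqrt n+\phi^R+i\phi^I)$, with independent real Gaussian fields satisfying
\begin{equation}
\av{|\phi^R_k|^2}=\frac{T}{2(k^2+2Un)},\qquad
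\av{|\phi^I_k|^2}=\frac{T}{2k^2}.
\label{bog}
\end{equation}
The frequencies are $\epsilon_k=|k|(k^2+2Un)^{1/2}$. In our units, the gap calculated for $d=3$ in Sec.~VI\,C\,4 of Ref.~\cite{dmb} is
\begin{equation}
\frac{\Delta\epsilon_k}{\epsilon_k}\simeq\frac{UT}{8\pi^2(2+y_c^2)|k|},
\qquad y_c^2=\frac{K^2}{Un}.
\label{gap}
\end{equation}

\subsection{Modes at the boundary}

A modulation with wave vector $k\in C'$ pushes the modes
\begin{equation}
\Sh_k=\{p\in C:\ p-k\notin C\}
\end{equation}
out of the coherent region. Their number satisfies
\begin{equation}
A^{-1}K^{d-1}|k|\le|\Sh_k|/V\le AK^{d-1}|k| .
\label{count}
\end{equation}
Throughout the paper $A$ denotes a constant that depends only on $d$, and may change from line to line. The upper bound holds because $\Sh_k$ lies in a spherical shell of thickness $|k|\ge2\pi/L$. For the lower bound, the sums of $p$ over $C+k$ and over $C$ differ by $|C|k$. Common points cancel from this difference, so $|C||k|\le3K|\Sh_k|$.

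For $KL\to\infty$ and $|k|/K\to0$ we have
\begin{equation}
\frac{|\Sh_k|}V\simeq w_dK^{d-1}|k|,\quad
w_2=\frac1{2\pi^2},\quad w_3=\frac1{8\pi^2}.
\label{area}
\end{equation}
This follows from the volume swept out by the cross-section of the ball. If $|k|L$ stays bounded, one instead counts the chains $p+\mathbb{Z}k$ that meet $C$, each of which has one point in $\Sh_k$.

\section{A sum rule for the projected GPE}\label{sumrule}

\subsection{Exact form}

The usual $f$-sum rule expresses local conservation of particles, which the projector violates. To find its replacement, take $f=\sqrt{2/V}\cos(k\cdot x)$ with $k\in C'$, and consider the unitary maps $\psi\mapsto e^{i\tau\PP f\PP}\psi$. At $\tau=0$,
\begin{equation}
\partial_\tau H=2\,\mathrm{Im}(f\psi,\PP\LL\psi)=\frac{d}{dt}\int f\rho .
\end{equation}
The maps preserve the uniform measure on the sphere, so integration by parts gives $\av{(\partial_\tau H)^2}=T\av{\partial_\tau^2H}$. Expanding the energy to second order,
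\begin{align}
\tfrac12\partial_\tau^2H={}&(\PP f\psi,\LL\PP f\psi)
+2U\|\mathrm{Im}(\psi^*\PP f\psi)\|^2\nonumber\\
&-\mathrm{Re}(\PP f\psi,f\PP\LL\psi).
\end{align}
We substitute $\PP f\psi=f\psi-\chi$, where $\chi=\QQ f\psi$, and use
$(f\psi,\LL f\psi)=\|\psi\nabla f\|^2+\mathrm{Re}(f^2\psi,\LL\psi)$.
The fields $\psi$ and $\QQ\LL\psi$ have no wave vector in common, so terms bilinear in them average to zero by translation invariance. We are left with
\begin{equation}
\av{|\dot\rho_k|^2}=2T\left(nk^2+\av{B}\right),
\label{fsum}
\end{equation}
where
\begin{align}
B={}&(\chi,\LL\chi)+2U\|\mathrm{Im}(\psi^*\chi)\|^2\nonumber\\
&-\mathrm{Re}\big(\chi,\,2[\LL,f]\psi+f\PP\LL\psi\big).
\end{align}
This is exact for all $T$, $U$ and $L$. Without the projector $\chi$ would vanish, and so would $B$.

\subsection{Low temperatures}

The condensate does not contribute to $\chi$, so $B$ begins at second order in $\phi=\phi^R+i\phi^I$. As $T\to0$ in a fixed box, its average can therefore be evaluated with Eq.~(\ref{bog}). To leading order $\PP\LL\psi=-\nabla^2\phi+2Un\phi^R$, apart from the global phase, and the interaction terms of $B$ combine into
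\[
2Un\big(\|\QQ f\phi^I\|^2-\|\QQ f\phi^R\|^2\big).
\]
Adding the kinetic terms, we find up to order $T^2$
\begin{equation}
\av{B}=\frac1V\sum_{p\in\Sh_k}\left[\frac{2U^2n^2T}{p^2(p^2+2Un)}
+(p^2-|p-k|^2)N_p\right].
\end{equation}

The second term is an ordinary correction of order $Tk^2$. The first comes from the anomalous average at the cutoff, and by Eq.~(\ref{area}) it equals $n\kappa|k|$ at small $k$, with
\begin{equation}
\kappa=\frac{2w_d\,UTK^{d-3}}{2+y_c^2}.
\label{kappa}
\end{equation}
Dividing Eq.~(\ref{fsum}) by the Bogoliubov value $\av{|\rho_k|^2}=2nT/(k^2+2Un)$ gives a mean square frequency
\begin{equation}
\overline{\omega_k^2}\simeq(k^2+2Un)(k^2+\kappa|k|).
\label{meansq}
\end{equation}
The corresponding first order shift, $\Delta\epsilon_k/\epsilon_k=\kappa/2|k|$, is exactly Eq.~(\ref{gap}).

The gap thus arises from expanding a square root. However, a first order calculation does not establish Eq.~(\ref{meansq}) for $|k|\lesssim\kappa$, and a mean square frequency need not be the frequency of a mode. We address both points in the next two sections.

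\section{The phonon limit}\label{phonon}

\subsection{Parameters}

From now on we rescale lengths and the field so that $K=n=1$, which makes $U=y_c^{-2}$. We define the \emph{phonon limit} by
\begin{equation}
U\to\infty,\quad T\to0,\quad\text{with $L$ and $g=UT/2$ fixed},
\label{limit}
\end{equation}
and denote it by ``$\lim$''. In the notation of Ref.~\cite{dmb}, this is $C_{\rm nl}\to\infty$ at fixed cutoff and fixed $C_{\rm nl}\tilde T$. It is the extreme form of the regime in which second order theory failed. The condensate fraction tends to one, and the usual small parameter, which is proportional to $T\sqrt U$, tends to zero.

We shall need the sums
\begin{equation}
\ell=\frac1V\sum_{p\in C'}\frac1{p^2},\qquad
\Sigma_k=\frac{2g}V\sum_{p\in\Sh_k}\frac1{p^2}.
\label{sigma}
\end{equation}
The first is bounded for $d=3$ and of order $\ln L$ for $d=2$. We put
\begin{equation}
D_k=k^2+\Sigma_k,\qquad\omega_k=\sqrt{2UD_k}.
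\end{equation}
Let $\psi_0$ be the spatial average of $\psi$, and let $\theta=\mathrm{Im}(\psi_0^*\psi)$. Our quasiparticle amplitudes are
\begin{equation}
b_k=\sqrt{\frac{U}{2\omega_k}}\,\rho_k+i\sqrt{\frac{D_k}{\omega_k}}\,\theta_k .
\label{bk}
\end{equation}
For a set $\KK=-\KK$ of $M$ wave vectors in $C'$, we define the measured temperature of a single wave function by
\begin{equation}
T_\KK=\frac1M\sum_{k\in\KK}\omega_k|b_k|^2 .
\end{equation}

\subsection{Statement of the result}

\emph{There is a constant $c_*>0$, depending only on $d$, such that if}
\begin{equation}
g\sqrt{\ell L}\,\ln L\le c_*,
\label{condition}
\end{equation}
\emph{then for every $k\in C'$ and every $\KK$ as above}
\begin{align}
\lim\frac{2D_kN_k}{T}&=1+O(g\ell),\label{r1}\\
\lim\frac{\omega_k\av{|b_k|^2}}{T}&=1+O(g\ell),\label{r2}\\
\lim\frac{\av{|i\dot b_k-\omega_kb_k|^2}}{\omega_k^2\av{|b_k|^2}}&=O(g\ell),\label{r3}\\
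\lim\frac{\av{|T_\KK-T|}}{T}&=O\big(M^{-1/2}+\sqrt{g\ell}\big).\label{r4}
\end{align}
\emph{The implied constants depend only on $d$.}

Since the ensemble is stationary, integrating the equation of motion for $b_k$ gives
\begin{equation}
\av{|b_k(t)-e^{-i\omega_kt}b_k(0)|^2}\le t^2\av{|i\dot b_k-\omega_kb_k|^2}.
\end{equation}
Equation~(\ref{r3}) therefore says that $b_k$ oscillates at frequency $\omega_k$ for a number of periods at least of order $(g\ell)^{-1/2}$.

Stationarity also shows that the bound (\ref{r4}) holds for any time average of $T_\KK$. A single trajectory drawn from the ensemble thus gives the true temperature when $M$ is large, without any assumption of ergodicity.

\subsection{The limiting ensemble}

Let $E$ be the space of real functions with wave vectors in $C'$. We write $\psi=e^{i\alpha}\Psi$, where
\begin{equation}
\Psi=\eta+\frac T2u+i\sqrt{\frac T2}\,v,\qquad u,v\in E,
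\end{equation}
and $\eta\in[0,1]$ is fixed by the normalisation. The uniform measure on the sphere becomes Lebesgue measure in $(\alpha,u,v)$, restricted to $T^2\|u\|^2/4+T\|v\|^2/2\le V$. The density is $\rho=1+Ts/2$, with
\begin{equation}
s=\left[2\eta u+v^2+\tfrac12Tu^2\right]',
\end{equation}
where the prime removes the spatial average. Hence
\begin{equation}
\frac HT=\frac12\|\nabla v\|^2+\frac T4\|\nabla u\|^2+\frac g4\|s\|^2 .
\label{scaled}
\end{equation}
At fixed $u$ and $v$ we have $\eta\to1$ and $s\to r+\QQ v^2$, where $r=2u+[\PP v^2]'\in E$. Therefore $H/T\to S(v)+g\|r\|^2/4$, with
\begin{equation}
S(v)=\frac12\|\nabla v\|^2+\frac g4\|\QQ v^2\|^2 .
\label{S}
\end{equation}
The quartic term has a simple origin. The real part of the field can cancel the density fluctuation $v^2$ inside $C$, but not outside it.

To justify taking the limit under the integral, we use constants $A'$ that may depend on $g$ and $L$. Equation~(\ref{scaled}) bounds $\|v\|^2$, $T\|u\|^2$ and $\|s\|^2$ by $A'H/T$. All norms on $E$ are equivalent, so $\eta\|u\|\le A'(1+H/T)$. If $\eta<1/2$, the normalisation gives $H\ge1/A'$, and then $\|u\|\le2\sqrt V/T\le A'H/T$. In either case
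\begin{equation}
e^{-H/T}\le A'e^{-(\|u\|+\|v\|)/A'},
\end{equation}
and dominated convergence applies to all observables of polynomial growth.

The change from $u$ to $r$ has a constant Jacobian. In the limit, $r$ is thus Gaussian with $\av{|r_k|^2}=2/g$, and $v$ is independent of it, with weight $e^{-S}$. We denote the latter average by $\av{\cdot}_S$, and put $G_k=\av{|v_k|^2}_S$.

\subsection{The limiting equations of motion}

We write $\partial_k=\partial/\partial v_k$, treating $v_k$ and $v_{-k}=v_k^*$ as independent. The force on a mode is $-F_k$, where
\begin{equation}
F_k=\partial_{-k}S=k^2v_k+g\,(v\,\QQ v^2)_k .
\label{F}
\end{equation}

Let $W=(-\nabla^2+gs)\Psi$, and let $W_0$ be its spatial average. Equation~(\ref{pgpe}) gives
\begin{align}
\dot\rho&=2\,\mathrm{Im}(\Psi^*\PP W),\\
\dot\theta&=\mathrm{Re}(W_0^*\Psi)-\eta\,\PP\,\mathrm{Re}\,W.
\end{align}
Here $\mathrm{Re}\,W=gs+O(T)$ and $\mathrm{Im}\,W=\sqrt{T/2}\,(-\nabla^2v+gsv)$. For $k\in C'$ we have $[\PP(sv)-v\PP s]_k=(v\QQ s)_k$, and so
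\begin{equation}
\dot\rho_k/\sqrt{2T}\to F_k,\qquad\dot\theta_k\to-gr_k .
\end{equation}
Using also $\rho_k=Ts_k/2$ and $\theta_k=\eta\sqrt{T/2}\,v_k$, we obtain
\begin{align}
\sqrt{\frac{\omega_k}T}\,b_k&\to\frac{\sqrt g}2\,r_k+i\sqrt{\frac{D_k}2}\,v_k,\label{blim}\\
\sqrt{\frac{\omega_k}T}\left(\frac{i\dot b_k}{\omega_k}-b_k\right)&\to
\frac{i(F_k-D_kv_k)}{\sqrt{2D_k}} .
\end{align}
Finally, $N_k/T\to G_k/2$. Equations~(\ref{r1})--(\ref{r3}) therefore follow from the two estimates
\begin{align}
D_kG_k&=1+O(g\ell),\label{e1}\\
\av{|F_k-D_kv_k|^2}_S&=O(g\ell)\,D_k .\label{e2}
\end{align}

\section{Non-perturbative analysis of the distribution}\label{proof}

An expansion of $G_k$ in powers of $g$ is of no use when $\Sigma_k\gg k^2$, and $S$ is not convex. We instead construct a log-concave distribution that dominates $e^{-S}$, and use it to show that the force is nearly linear. We assume Eq.~(\ref{condition}) throughout. Note that it implies $g\ell\le Ac_*$.

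\subsection{Two exact identities}

Integration by parts gives $\av{F_kO}_S=\av{\partial_{-k}O}_S$ for any smooth observable $O$ of polynomial growth. The choices $O=v_k^*$ and $O=F_k^*$ yield
\begin{equation}
\av{F_kv_k^*}_S=1,\qquad\av{|F_k|^2}_S=k^2+\tilde\Sigma_k,
\label{ident}
\end{equation}
where
\begin{equation}
\tilde\Sigma_k=\frac{2g}V\sum_{p\in\Sh_k}G_p .
\end{equation}
In the second identity we have used $\int\QQ v^2=0$. It follows that
\begin{equation}
\min_z\av{|F_k-zv_k|^2}_S=k^2+\tilde\Sigma_k-\frac1{G_k}.
\label{min}
\end{equation}
We shall bound the left hand side from above.

\subsection{A convex comparison weight}

For a real function $\lambda$ with wave vectors in $1<|q|\le2$, define the norm
\begin{equation}
X(\lambda)=\sup_{0\ne h\in E}\frac{|(\lambda,h^2)|}{\|\nabla h\|^2}.
\end{equation}
Let $\Lambda$ be the set of such functions with $gX(\lambda)\le1/2$. We introduce
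\begin{align}
S_*(v)&=\frac12\|\nabla v\|^2
+g\sup_{\lambda\in\Lambda}\left[\frac{(\lambda,v^2)}2-\frac{\|\lambda\|^2}4\right]\nonumber\\
&=S(v)-\frac g4\inf_{\lambda\in\Lambda}\|\QQ v^2-\lambda\|^2 .
\label{Sstar}
\end{align}
The multiplier $\lambda$ plays the part of a dual certificate in convex optimisation (see, for example, Ref.~\cite{bbs}).

The second line shows that $S_*\le S$, with equality whenever $\QQ v^2\in\Lambda$. The first shows that $S_*-\|\nabla v\|^2/4$ is convex, because it is a supremum of non-negative quadratic forms plus constants. Moreover, $S_*$ is invariant under translations and under $v\to-v$.

We write $\av{\cdot}_*$ for the average with weight $e^{-S_*}$, and $[O]_m=\av{|O|^m}_*^{1/m}$. Let $y$ be real coordinates on $E$ with $|y|=\|\nabla v\|$, so that
\begin{equation}
|\nabla_yO|^2=\sum_{p\in C'}p^{-2}|\partial_pO|^2 .
\end{equation}
We use two standard inequalities, valid for any weight $e^{-S_*}$ such that $S_*-|y|^2/4$ is convex. For polynomial $O$,
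\begin{align}
\av{|O-\av{O}_*|^2}_*&\le2\av{|\nabla_yO|^2}_*,\label{BL}\\
[O-\av{O}_*]_m&\le2\sqrt m\,\big[\,|\nabla_yO|\,\big]_m,\quad m\ge2.\label{AS}
\end{align}
The first is due to Brascamp and Lieb \cite{bl}. The second, which we need only for real $O$, is the moment bound of Aida and Stroock \cite{as} combined with the Bakry-\'Emery criterion \cite{be}. Their repeated application to polynomials is a known technique \cite{aw}.

We also need an elementary bound. If $p,p'\in C'$ and $|p+p'|>1$, then one of the two vectors is longer than $1/2$. Hence
\begin{equation}
\frac1V\sum_{p+p'=q}\frac1{p^2p'^2}\le8\ell\qquad(|q|>1).
\label{conv}
\end{equation}

\subsection{Agreement of the two weights}

We now show that $\lambda=\QQ v^2$ lies in $\Lambda$ with probability at least $1/2$ under $e^{-S_*}$.

Split $h\in E$ into parts $h_j$ with $2^{-j-1}<|p|\le2^{-j}$, where $j\ge0$ and $2^{-j}\ge2\pi/L$. Let $\lambda_j$ be the part of $\lambda$ with wave vectors in the shell $1<|q|\le1+2^{-j}$. A product $h_ih_j$ with $i,j\ge1$ has all its wave vectors in $C$, and is orthogonal to $\lambda$. The product $h_0h_j$ overlaps only with $\lambda_j$. Thus
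\begin{equation}
|(\lambda,h^2)|\le2\sum_j\|\lambda_j\|_\infty\|h_0\|\|h_j\| ,
\end{equation}
and since $\|h_j\|\le2^{j+1}\|\nabla h\|$,
\begin{equation}
X(\lambda)\le8\sum_j2^j\|\lambda_j\|_\infty .
\label{dyadic}
\end{equation}

At each point $x$ we have $\lambda_j(x)=y\cdot\mathsf{B}y$ for a real symmetric matrix $\mathsf B$. Its average vanishes, because $\av{v^2}_*$ is constant in space. The shell contains at most $A2^{-j}V$ wave vectors, so Eq.~(\ref{conv}) gives
\begin{equation}
\mathrm{tr}\,\mathsf B^2=\frac1{V^2}\sum_{p+p'\in\text{shell}}\frac1{p^2p'^2}\le A\ell\,2^{-j}.
\end{equation}
Applying Eq.~(\ref{AS}) to each component of $\mathsf By$, and using the triangle inequality,
\begin{equation}
\big[\,|\mathsf By|\,\big]_m^2\le\sum_a[(\mathsf By)_a]_m^2\le4m\,\mathrm{tr}\,\mathsf B^2 .
\end{equation}
A second application, to $\lambda_j(x)$ itself, then gives
\begin{equation}
[\lambda_j(x)]_m\le Am\sqrt{\ell\,2^{-j}} .
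\end{equation}

The function $\lambda_j$ has no wave vectors beyond $|q|=2$. It is therefore unchanged by convolution with the periodisation of a fixed Schwartz function whose transform equals one on that ball. H\"older's inequality now gives $\|\lambda_j\|_\infty\le A(\int|\lambda_j|^m)^{1/m}$, uniformly in $L$ and $m$. Choosing $m=\ln V$, we find
\begin{equation}
\av{\|\lambda_j\|_\infty}_*\le A\sqrt{\ell\,2^{-j}}\,\ln L .
\end{equation}
Summing in Eq.~(\ref{dyadic}) yields
\begin{equation}
\av{X(\QQ v^2)}_*\le A\sqrt{\ell L}\,\ln L .
\end{equation}
For small enough $c_*$ we thus have $g\av{X}_*\le1/4$, and Markov's inequality proves the claim.

Since $S=S_*$ on a set carrying at least half the weight of $e^{-S_*}$, we have $\int e^{-S}\ge\frac12\int e^{-S_*}$. Together with $e^{-S}\le e^{-S_*}$, this gives
\begin{equation}
\av{O}_S\le2\av{O}_*\qquad\text{for every }O\ge0 .
\label{dom}
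\end{equation}
In particular, Eq.~(\ref{BL}) implies $G_p\le4/p^2$.

\subsection{The residual force}

Fix $k$, and let $t_p$ be one for $p\in\Sh_k$ and zero otherwise. Note that $t_k=0$. We define
\begin{equation}
R=\frac gV\sum_{p+p'+p''=k}t_p\,v_pv_{p'}v_{p''}-\Sigma_k^{(*)}v_k,
\end{equation}
where all wave vectors lie in $C'$ and
\begin{equation}
\Sigma_k^{(*)}=\frac{2g}V\sum_{p\in\Sh_k}\av{|v_p|^2}_* .
\end{equation}
By Eq.~(\ref{F}), $R=F_k-(k^2+\Sigma_k^{(*)})v_k$. Its third derivatives are the constants
\begin{equation}
\partial_p\partial_{p'}\partial_{p''}R
=\frac{2g}V(t_p+t_{p'}+t_{p''})\,\delta_{p+p'+p'',k}.
\label{third}
\end{equation}

Both $R$ and its second derivatives are odd in $v$, and so have zero average under $e^{-S_*}$. For the first derivatives, translation invariance gives
\[
\av{\partial_pR}_*=\delta_{pk}\Big[\frac gV\sum_{q}(t_q+t_{-q})\av{|v_q|^2}_*-\Sigma_k^{(*)}\Big]=0 .
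\]
We can therefore apply Eq.~(\ref{BL}) three times in succession, with the result
\begin{equation}
\av{|R|^2}_*\le8\sum_{p,p',p''}
\frac{|\partial_p\partial_{p'}\partial_{p''}R|^2}{p^2p'^2p''^2}.
\end{equation}
We insert Eq.~(\ref{third}), and use $(t_p+t_{p'}+t_{p''})^2\le3(t_p+t_{p'}+t_{p''})$ and the symmetry of the sum. When $t_p=1$ we have $|p'+p''|>1$, so Eq.~(\ref{conv}) applies, and
\begin{equation}
\av{|R|^2}_*\le\frac{Ag^2\ell}V\sum_{p\in\Sh_k}\frac1{p^2}\le Ag\ell\,\Sigma_k .
\label{resid}
\end{equation}
The residual is supported on the same boundary modes as $\Sigma_k$, but carries an extra factor of $g\ell$. This is why the error remains small when $\Sigma_k\gg k^2$.

\subsection{Results}

Combining Eqs.~(\ref{min}), (\ref{dom}) and (\ref{resid}), we have
\begin{equation}
0\le k^2+\tilde\Sigma_k-\frac1{G_k}\le Ag\ell\,\Sigma_k .
\label{selfcons}
\end{equation}
It remains to replace $\tilde\Sigma_k$ by $\Sigma_k$. The bound $G_p\le4/p^2$ gives $\tilde\Sigma_k\le4\Sigma_k\le8g\ell$. Equation~(\ref{selfcons}) then shows that $p^2G_p=1+O(g\ell)$ for $|p|>1/2$.

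If $|k|\le1/2$, every $p\in\Sh_k$ has $|p|>1/2$, and so $\tilde\Sigma_k=\Sigma_k[1+O(g\ell)]$. If $|k|>1/2$, both quantities are $O(g\ell)k^2$. In either case
\begin{equation}
k^2+\tilde\Sigma_k=D_k[1+O(g\ell)],
\end{equation}
and Eq.~(\ref{e1}) follows from Eq.~(\ref{selfcons}). The identities (\ref{ident}) now give
\begin{equation}
\av{|F_k-D_kv_k|^2}_S=k^2+\tilde\Sigma_k-2D_k+D_k^2G_k,
\end{equation}
which is $O(g\ell)D_k$. This proves Eq.~(\ref{e2}).

We finally prove Eq.~(\ref{r4}). The cross terms in Eq.~(\ref{blim}) cancel between $k$ and $-k$, so
\[
\frac{T_\KK}T\to\frac g{4M}\sum_{k\in\KK}|r_k|^2+\frac Y2,\quad
Y=\frac1M\sum_{k\in\KK}D_k|v_k|^2 .
\]
The Gaussian term has mean $1/2$ and fluctuations of order $M^{-1/2}$. By Eqs.~(\ref{e1}) and (\ref{e2}), $Y$ differs from $M^{-1}\sum_\KK F_kv_k^*$ by $O(\sqrt{g\ell})$ in mean absolute value.

Let $\varphi(Y)=(Y-1)/[(Y-1)^2+M^{-1}]^{1/2}$. Then $|\varphi|\le1$, $|\varphi'|\le M^{1/2}$, and $|Y-1|\le M^{-1/2}+(Y-1)\varphi$. Integration by parts gives
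\begin{equation}
\frac1M\sum_{k\in\KK}\av{(F_kv_k^*-1)\varphi}_S=\frac2M\av{Y\varphi'}_S\le AM^{-1/2}.
\end{equation}
Hence $\av{|Y-1|}_S\le A(M^{-1/2}+\sqrt{g\ell})$, which completes the proof.

\section{Consequences}\label{consequences}

\subsection{Dispersion relation}

For $L\gg1$ and $|k|\ll1$, Eq.~(\ref{area}) gives $\Sigma_k\simeq\kappa|k|$ with $\kappa=2w_dg$. This is the phonon limit of Eq.~(\ref{kappa}), and so
\begin{equation}
N_k\simeq\frac{T}{2(k^2+\kappa|k|)},\qquad
\omega_k\simeq\sqrt{2U(k^2+\kappa|k|)} .
\label{law}
\end{equation}
Equation~(\ref{condition}) permits $L$ to be of order $g^{-2}$ apart from logarithms, far beyond the crossover length $\kappa^{-1}$. For example, if $L=g^{-3/2}$ and $g\to0$, the errors in Eqs.~(\ref{r1})--(\ref{r3}) vanish while $\kappa L\to\infty$.

For $|k|\gg\kappa$ we recover Bogoliubov theory and the shift (\ref{gap}). For $|k|\ll\kappa$ we have $\omega_k\propto|k|^{1/2}$, so the spectrum is gapless but not linear. Bogoliubov theory then overestimates $N_k$ by the unbounded factor $\kappa/|k|$. The PGPE even violates the inequality $N_k\ge TN_0/(2Nk^2)$ obeyed by an unprojected classical field \cite{hohenberg,mermin}, whose proof requires $\av{B}=0$ in Eq.~(\ref{fsum}).

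The effect is relevant at practical sizes. The $C_{\rm nl}=10000$ simulation in Fig.~8(b) of Ref.~\cite{dmb} has $\tilde T=0.0726$, condensate fraction $0.841$, and $y_c^2\approx1.06$. The first order formula (\ref{kappa}) gives $\kappa L\approx6$, comparable to the value $|k|L=2\pi$ for the lowest mode.

\subsection{Condensate fraction in two dimensions}

Let $d=2$, and suppose that $L\ge1/g$ in addition to Eq.~(\ref{condition}). The depletion is $V^{-1}\sum_{k\in C'}N_k$. By Eq.~(\ref{count}), $D_k\ge g|k|/A$, so the modes with $|k|\le g$ contribute $O(1)$ to $V^{-1}\sum_kD_k^{-1}$. For the other modes $0\le k^{-2}-D_k^{-1}\le\Sigma_k/k^4$, and this difference also contributes $O(1)$. Equation~(\ref{r1}) therefore gives
\begin{equation}
\lim\frac1T\left(1-\frac{N_0}N\right)=\frac1{4\pi}\ln\frac1g+O(1),
\end{equation}
uniformly in $L$ over this range.

Bogoliubov theory has $\ln L$ in place of $\ln(1/g)$. The logarithm responsible for the absence of a condensate in two dimensions is thus cut off by the projector. A stiffness proportional to $|k|$ also arises from couplings that decay as the inverse cube of distance, and these are known to order the planar rotator model \cite{kp}. This suggests a true condensate in the infinite projected gas, but our proof does not extend that far.

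\subsection{Direction of the shift}

The true frequencies lie above those of Bogoliubov theory, whereas the populations in Ref.~\cite{dmb} indicated a downward shift. Those populations were obtained from the linear Bogoliubov transformation. For phonon-like modes its amplitudes are
\begin{equation}
\beta_k=\sqrt{\frac{2U}{\epsilon_k}}\,(\mathrm{Re}\,\Psi)_k
+i\sqrt{\frac{k^2}{\epsilon_k}}\,(\mathrm{Im}\,\Psi)_k .
\end{equation}
Unlike $b_k$, these involve the real part of the field rather than the density. Since $2u_k=r_k-(v^2)_k$, the limiting ensemble gives exactly
\begin{equation}
\lim\frac{\epsilon_k\av{|\beta_k|^2}}T=\frac12+\frac{k^2G_k}2+\frac g4\av{|(v^2)_k|^2}_S .
\label{cart}
\end{equation}
The last term is the familiar longitudinal fluctuation induced by the phase \cite{pp}.

We evaluate Eq.~(\ref{cart}) to first order in $g$. At this order $k^2G_k=1-\Sigma_k/k^2$, and the last average is $2V^{-1}\sum_pp^{-2}|p-k|^{-2}$. For $d=3$ and $1/L\ll|k|\ll1$ this sum tends to $1/(4|k|)$, and Eq.~(\ref{cart}) becomes
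\begin{equation}
1-\frac{g}{8\pi^2|k|}+\frac{g}{16|k|}.
\end{equation}
The negative term is the effect of the true frequency shift, but the positive term is $\pi^2/2$ times larger. An energy inferred as $T/\av{|\beta_k|^2}$ therefore moves \emph{down} while the frequency moves \emph{up}.

The two quantities compared in Ref.~\cite{dmb} thus differ already at the order being tested, and in the direction reported there. We have not reanalysed the simulation data. The amplitudes (\ref{bk}) are free of this problem, by Eq.~(\ref{r2}).

\section{Conclusions}\label{conclusions}

We have determined the equilibrium spectrum of the PGPE in the limit where all its modes are phonon-like. Quasiparticles remain well defined and obey equipartition, and their populations give the true temperature along a single trajectory. However, their dispersion relation is Eq.~(\ref{law}) rather than that of Bogoliubov. This identifies the gap of Ref.~\cite{dmb} as the onset of a square-root spectrum, and offers an explanation for the sign discrepancy found there.

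The proof covers the limit (\ref{limit}) for boxes satisfying Eq.~(\ref{condition}). At general interaction strength we have the exact sum rule (\ref{fsum}) and the first order coefficient (\ref{kappa}). We expect Eq.~(\ref{meansq}) to remain valid for $|k|\ll\kappa$ at low temperature in that case, and in infinite volume, but have proved neither statement. We have also taken the equilibrium ensemble as given, and have not shown that arbitrary initial states relax to it.

The term $\kappa|k|$ belongs to the projected model and not to the physical gas. Simulations of phase coherence or sound should therefore either keep $\kappa L\ll2\pi$ or allow for it in their analysis.

\end{document}
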